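\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\M}{\mathcal M}
\newcommand{\Cov}{\mathcal L}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\code}{code}

\begin{document}
\title{Recognizing Neural Codes Below Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the neural codes that lie below oriented matroids, that is, the minors of codes formed by the positive parts of covectors. Kunin, Lienkaemper, and Rosen introduced this class as a combinatorial model for convexity, and asked whether it can be characterized by combinatorial axioms. We show that no effective characterization exists: membership in the class is undecidable, and remains so if the rank is at most any fixed $r\ge 5$. Consequently, no computable function of the number of neurons bounds the size of the smallest oriented matroid above a code.

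We also show that the class does not contain all convex codes. We construct twenty convex open sets in $\R^3$ whose code lies below no oriented matroid, representable or not, of any rank. Dimension three is the smallest possible. Both results follow from local-to-global principles for convexity that we derive from the covector axioms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Convex neural codes record how convex open sets in Euclidean space intersect and cover one another. Curto, Itskov, Veliz-Cuba, and Youngs \cite{CIVY} introduced them to model hippocampal place cells, each of which fires in a roughly convex region of an animal's environment. Jeffs \cite{morphisms} defined minors of codes, and proved that minors of convex codes are convex. Kunin, Lienkaemper, and Rosen \cite{KLR} then connected this order to oriented matroids. Their work suggests splitting the study of convexity into a combinatorial problem, namely whether a code is a minor of the code of an oriented matroid, and the classical problem of representability. This paper concerns the combinatorial problem.

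We first recall the necessary definitions.

\begin{definition}
A \emph{code} on $n$ \emph{neurons} is a family $\C\subseteq 2^{[n]}$, whose members are called \emph{codewords}. Given subsets $\U=\{U_1,\dots,U_n\}$ of a set $\Omega$, we write
\[
\code(\U,\Omega)=\big\{\{i\in[n]\mid p\in U_i\}\;\big|\;p\in\Omega\big\},
\]
and say that $\U$ \emph{realizes} this code in $\Omega$. A code is \emph{convex} if it has a realization in which $\Omega$ and all $U_i$ are convex open subsets of some $\R^d$. It is \emph{polytope convex} if these sets can be chosen to be interiors of polytopes.
\end{definition}

The code determines which Boolean combinations of the $U_i$ are empty. Thus a relation such as $U_1\cap U_2\subseteq U_3\cup U_4$, or $U_1\cap U_2\ne\emptyset$, holds in every realization of a code if it holds in one.

\begin{definition}[\cite{morphisms}]
A \emph{trunk} of $\C$ is a subset that is empty or has the form $\{c\in\C\mid\sigma\subseteq c\}$. A map between codes is a \emph{morphism} if preimages of trunks are trunks. A \emph{minor} of $\C$ is a code obtained from $\C$ by repeatedly passing to trunks and to images of morphisms.
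\end{definition}

For sign vectors $X,Y\in\{+,0,-\}^E$, the \emph{composition} $X\circ Y$ has $e$-th entry $X_e$ if $X_e\neq0$, and $Y_e$ otherwise. An element $e$ \emph{separates} $X$ and $Y$ if $X_e=-Y_e\ne0$.

\begin{definition}[See \cite{OM,KLR}]
An \emph{oriented matroid} $\M$ on a finite ground set $E$ is given by a set $\Cov\subseteq\{+,0,-\}^E$ of \emph{covectors} that contains $0$, is closed under negation and composition, and satisfies the \emph{elimination axiom}: if $e$ separates $X,Y\in\Cov$, then some $Z\in\Cov$ has $Z_e=0$ and agrees with $X\circ Y$ on all elements that do not separate $X$ and $Y$. The code $\mathsf L^+\M$ consists of the sets $\{e\mid X_e=+\}$ for $X\in\Cov$. A code \emph{lies below} $\M$ if it is a minor of $\mathsf L^+\M$.
\end{definition}

\begin{example}
The sign vectors attained by finitely many linear functionals on $\R^r$ are the covectors of an oriented matroid of rank at most $r$. Oriented matroids of this form are called \emph{representable}, and here $\mathsf L^+\M$ is the code of the positive open halfspaces.
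\end{example}

It is shown in \cite{KLR} that a code is polytope convex exactly when it lies below a representable oriented matroid, and that polytopes in $\R^d$ give an oriented matroid of rank at most $d+1$. The same paper proves that codes with local obstructions, and the non-convex sunflower codes of \cite{sunflowers}, lie below no oriented matroid at all. So the covector axioms already account for these obstructions to convexity, and one may hope for an intrinsic description of the codes that they allow.

\begin{question}[{\cite[Question 6.4]{KLR}}]\label{q:axioms}
Do the codes that lie below oriented matroids admit a characterization by combinatorial axioms?
\end{question}

A related problem, raised in \cite[Section 6]{KLR} and \cite[Section 5.4.3]{thesis}, concerns the size of the oriented matroids that one has to search. Let $\mu(n)$ be the least $N$ such that every code on $n$ neurons that lies below an oriented matroid lies below one with at most $N$ elements. Our first theorem addresses both problems.

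\begin{theorem}\label{thm:undecidable}
No algorithm decides whether a given code lies below an oriented matroid. More generally, let $\mathfrak F$ be any class of codes such that
\begin{itemize}
\item[(i)] every code realized by interiors of polytopes in $\R^4$ belongs to $\mathfrak F$, and
\item[(ii)] every code in $\mathfrak F$ lies below an oriented matroid.
\end{itemize}
Then membership in $\mathfrak F$ is undecidable.
\end{theorem}

For instance, $\mathfrak F$ may consist of the codes below oriented matroids of rank at most $r$, for any fixed $r\ge5$. We obtain a negative answer to Question \ref{q:axioms} for every system of axioms that can be listed and checked.

\begin{corollary}\label{cor:axioms}
There is no recursively enumerable list of algorithmically checkable conditions whose conjunction holds exactly for the codes below oriented matroids. In particular, no recursively enumerable list of forbidden minors characterizes these codes. Moreover, $\mu(n)$ is not bounded above by any computable function.
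\end{corollary}

The closest earlier results are that recognizing convex codes is $\exists\R$-hard \cite{KLR}, and that recognizing codes of good covers is undecidable, which is due to Chen, Frick, and Shiu \cite{CFS}. Like the latter result, Theorem \ref{thm:undecidable} ultimately rests on an undecidable problem in topology. It does not follow from \cite{CFS}, because codes below oriented matroids form a proper subclass of the good cover codes.

Our second theorem concerns whether oriented matroids capture convexity in the first place. Bukh and Jeffs \cite{BJ} proved that convex codes in the plane are polytope convex, so all of them lie below oriented matroids. The corresponding question in higher dimensions appears in \cite{KLR,BJ,JT}. We show that even the much weaker conclusion, in which representability is dropped, fails from dimension three onward.

\begin{theorem}\label{thm:convex}
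There is a code $\C_*$ on $20$ neurons that is realized by convex open sets in $\R^3$ and lies below no oriented matroid.
\end{theorem}

In particular, $\C_*$ is not polytope convex. Furthermore, a proof that a code lies below no oriented matroid is not a proof that it is non-convex.

The common difficulty in both theorems is that the oriented matroid is arbitrary. It has no coordinates, its rank is unknown, and we cannot reduce its rank by slicing through chosen points. We therefore work only with composition and elimination. Section \ref{sec:tools} develops three tools in this setting. The first is a version of the supporting halfspace argument for sunflowers \cite{sunflowers}, and of the rigid structures of Chan, Johnston, Lent, Ruys de Perez, and Shiu \cite{rigid}. Jeffs \cite{vectors} combined those two mechanisms within a single code, and our construction of $\C_*$ likewise imposes conditions on open sets and on their closures at once. Section \ref{sec:loops} proves Theorem \ref{thm:undecidable} and Corollary \ref{cor:axioms}, and Section \ref{sec:convex} proves Theorem \ref{thm:convex}.

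\section{Polyhedra in Oriented Matroids}\label{sec:tools}

Fix an oriented matroid with covector set $\Cov$. We use signed elements $h=\pm e$, with $X_{-e}=-X_e$, and compare signs with zero in the obvious way. Write $X\preceq Y$ if $X\circ Y=Y$, and note that $X\preceq X\circ Y$ always holds.

We topologize $\Cov$ by declaring the upward closed sets to be open. The closure $\cl A$ is then the set of covectors below some member of $A$, and the smallest neighborhood of $X$ is $\st(X)=\{Y\mid X\preceq Y\}$. As in any topological space, $O\cap\cl A\subseteq\cl(O\cap A)$ when $O$ is open. Paths and homotopies in a subset of $\Cov$ refer to its order complex, which is connected if and only if the subset is.

\begin{definition}
A \emph{polyhedron} is a subset of $\Cov$ defined by inequalities of the forms $X_h>0$ and $X_h\ge0$. We call the signed elements $h$ in a fixed such description its \emph{constraints}. An \emph{open polyhedron} is one defined by strict inequalities only. The empty set counts as an open polyhedron.
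\end{definition}

Observe that $\st(X)$ is an open polyhedron. The following translation is essentially contained in \cite[Section 3]{KLR}.

\begin{proposition}\label{prop:translate}
If $\C$ lies below $\M$, then $\C=\code(\U,\Omega)$ for some open polyhedra $U_1,\dots,U_n\subseteq\Omega$ in $\M$. If $\emptyset\in\C$, we may take $\Omega=\Cov$. Conversely, every code realized by open polyhedra lies below an oriented matroid.
\end{proposition}
\begin{proof}
The sets $\{X\mid X_e>0\}$ realize $\mathsf L^+\M$ in $\Cov$. By \cite[Proposition 3.1]{KLR}, realizability by members of a family closed under intersection passes to minors. If $\emptyset\in\C$, enlarging $\Omega$ to $\Cov$ adds no codeword. For the converse, adjoin a negated copy of each element to obtain $\M'$. Each open polyhedron now corresponds to a trunk of $\mathsf L^+\M'$. Pass to the trunk of $\Omega$, and apply the morphism that records which $U_i$ contain a covector.
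\end{proof}

Define the \emph{segment} $[X,Y]$ to be the set of covectors that agree with $X\circ Y$ on all elements not separating $X$ and $Y$. This is a polyhedron containing $X\circ Y$ and $Y\circ X$. The next facts are standard, and we include the short proofs. We will often use them without comment.

\begin{lemma}\label{lem:basic}
Let $P$ and $Q$ be nonempty polyhedra.
\begin{itemize}
\item[(i)] The closure $\cl P$ is the polyhedron obtained by making all inequalities of $P$ weak. If $X\in\cl P$ and $Y\in P$, then $X\circ Y\in P$.
\item[(ii)] If $P\cap Q\ne\emptyset$, then $\cl(P\cap Q)=\cl P\cap\cl Q$.
\item[(iii)] If $X,Y\in P$, then $[X,Y]\subseteq P$.
\item[(iv)] $P$ is contractible, and in particular connected.
\end{itemize}
\end{lemma}
\begin{proof}
The weak inequalities define a closed set containing $P$. If $X$ satisfies them and $Y\in P$, then $X\preceq X\circ Y\in P$. This proves (i), and (ii) follows. Statement (iii) holds because no constraint of $P$ separates $X$ and $Y$.

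For (iv), induct on $|P|$. If no element takes both nonzero signs on $P$, then the composition of all members of $P$ is a greatest member of $P$. Otherwise, let $e$ take both signs. The subsets of $P$ given by $X_e\ge0$, $X_e\le0$, and $X_e=0$ are smaller polyhedra, and the third is nonempty by elimination and (iii). So all three are contractible. The order complex of $P$ is the union of the first two order complexes, which meet in the third.
\end{proof}

Our first tool comes from a familiar observation. If one convex set contains another within an open region, then a hyperplane that supports the larger set at a point of contact in that region supports both sets everywhere.

\begin{lemma}\label{lem:rigid}
Let $P$ and $Q$ be open polyhedra, and let $M$ be the smallest open polyhedron containing $P\cup Q$. Let $R$ be an open set with $P\cap R\subseteq Q$.
\begin{itemize}
\item[(i)] We have $R\cap M\cap\cl P\subseteq Q$.
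\item[(ii)] Let $T\subseteq R\cap\cl M$ be a polyhedron that meets $\cl P$. If $T\cap\cl Q\subseteq\cl P$, then $T\subseteq\cl P$.
\end{itemize}
\end{lemma}
\begin{proof}
We claim that $Z\circ Y\in Q$ whenever $Z\in R\cap\cl P$ and $Y\in M$. Let $h$ be a constraint of $Q$. For every $X\in P$ we have $Z\circ X\in P\cap R\subseteq Q$. Hence either $Z_h>0$, or $Z_h=0$ and $h$ is positive on all of $P$. In the second case $h$ is positive on $P\cup Q$, and therefore on $M$. In both cases $(Z\circ Y)_h>0$, proving the claim.

Taking $Y=Z$ gives (i). The claim also implies that $Z\circ Y\in\cl Q$ whenever $Z\in R\cap\cl P$ and $Y\in\cl M$. So if $Z\in T\cap\cl P$ and $Z\preceq Y\in T$, then $Y\in T\cap\cl Q\subseteq\cl P$. Thus $T\cap\cl P$ is nonempty, open, and closed in the connected set $T$, and (ii) follows.
\end{proof}

The second tool says that a neighborhood of the boundary of a polyhedron carries the topology of its entire complement.

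\begin{lemma}\label{lem:collar}
Let $C\subseteq K\subseteq M$ be nonempty open polyhedra with $M\cap\cl C\subseteq K$. Then the inclusion $K\setminus C\to M\setminus C$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
By imposing the constraints of $K$ one at a time, we may assume that $K=\{X\in M\mid X_h>0\}\neq M$. Let $M_{\ge}$, $M_{\le}$, and $M_0$ be the subsets of $M$ where $X_h\ge0$, $X_h\le0$, and $X_h=0$. By elimination $M_0$ is nonempty, so $M_0$ and $M_\le$ are contractible. Both are disjoint from $\cl C$. The order complex of $M\setminus C$ is the union of those of $M_\ge\setminus C$ and $M_\le$, which meet in that of $M_0$. Hence $M_\ge\setminus C\to M\setminus C$ is a homotopy equivalence.

By Quillen's fiber lemma \cite[Theorem 10.5]{Bjorner}, the inclusion $K\setminus C\to M_\ge\setminus C$ is a homotopy equivalence provided that $\st(X)\cap(K\setminus C)$ is contractible for all $X\in M_\ge\setminus C$. If $X\in K$, this set has least member $X$. If $X\in M_0$, then $X\in\cl K\setminus\cl C$, so this set is the nonempty polyhedron $\st(X)\cap K$.
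\end{proof}

The third tool lets a code force two disjoint sets to share a boundary point. It is an analog, for a union of two polyhedra, of the Tietze--Nakajima theorem that closed, connected, locally convex sets are convex. Euclidean examples of forced contact appear in \cite{CGIK}.

\begin{lemma}\label{lem:touch}
Let $A_0,A_1,A_2$ be open polyhedra with $A_0\cap A_1\cap A_2=\emptyset$. If an open polyhedron $N$ meets all three of their pairwise intersections, then $N$ meets $\cl(A_1\setminus A_2)\cap\cl(A_2\setminus A_1)$.
\end{lemma}
\begin{proof}
Suppose not. The set $C=N\cap\cl A_1\cap\cl A_2=N\cap\cl(A_1\cap A_2)$ is nonempty and disjoint from $A_0$. Choose $X^i\in N\cap A_0\cap A_i$ for $i=1,2$. Let $I_1$ consist of the constraints of $A_1$ that are not positive at $X^2$, and let $I_2$ consist of the constraints of $A_2$ that are not positive at $X^1$. Let $N'$ be the subset of $N$ where all other constraints of $A_1$ and $A_2$ are nonnegative. Then $X^1,X^2\in N'$.

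Delete from $I_1$ and $I_2$ the constraints that vanish nowhere on $C$, and put
\[
P_i=\{Z\in N'\mid Z_h\ge0\text{ for all }h\in I_i\}.
\]
The deleted constraints are positive on $C$, so $C$ is both open and closed in $P_1\cap P_2$. Hence $C=P_1\cap P_2$.

No $Z\in C$ vanishes on both a member of $I_1$ and a member of $I_2$. Otherwise $Z\circ X^1\in A_1\setminus A_2$ and $Z\circ X^2\in A_2\setminus A_1$, contrary to our supposition. Now fix $h\in I_1$, and consider the polyhedron $F=\{Z\in P_1\mid Z_h=0\}$. Its relatively closed subset $F\cap P_2$ is nonempty, and all members of $I_2$ are positive there. So $F\cap P_2$ is also open in $F$, and therefore equals $F$.

It follows that at each covector in $P_1$, either all members of $I_1$ or all members of $I_2$ are positive. The same holds for $P_2$ by symmetry. Thus $P_1\cup P_2$ is open as well as closed in $N'$, and so equals $N'$. The connected set $N'\cap A_0$ is now covered by the relatively closed sets $P_1$ and $P_2$, and it meets both, at $X^1$ and $X^2$. Hence it meets $C$, a contradiction.
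\end{proof}

\section{Constructing Codes from Loops}\label{sec:loops}

By the Novikov--Boone theorem \cite[Chapter 12]{Rotman}, some finitely presented group has unsolvable word problem. Fix a finite connected simplicial complex $\Delta$ with this fundamental group. We regard the empty set as a face of $\Delta$. A \emph{loop} is a cyclic sequence $w=(v_1,\dots,v_m)$ of vertices, with $m\ge3$, such that each $\{v_j,v_{j+1}\}$ is a face. No algorithm decides whether a given loop is null-homotopic.

\begin{definition}\label{def:loop}
Consider a family consisting of a set $K_v$ for each vertex $v$ of $\Delta$, sets $T_1,\dots,T_m$, and four further sets $K$, $R_+$, $R_-$, and $W$. Write $C=\bigcap_vK_v$ and $R=R_+\cap R_-$. The family is \emph{adapted to $w$} if the following hold for every $j$:
\begin{itemize}
\item[(i)] $\emptyset\ne C\cap R\subseteq K$,
\item[(ii)] for every $p\in K\cap R$, the set $\{v\mid p\notin K_v\}$ is a face of $\Delta$,
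\item[(iii)] $T_j\cap K_{v_j}=\emptyset$ and $T_j\cap T_{j+1}\cap K\cap R\ne\emptyset$,
\item[(iv)] $W\subseteq R_+\cup R_-$ and $W\cap R\subseteq T_j$, and
\item[(v)] $W$ meets both $C\cap R_-$ and $K\cap R_+$.
\end{itemize}
A code containing $\emptyset$ is \emph{adapted to $w$} if its realizations are.
\end{definition}

Informally, $R$ is a thin slab, and $(K\cap R)\setminus C$ is a shell around $C$ in this slab. Condition (ii) maps the shell to $\Delta$, and (iii) produces a closed curve in the shell that maps to $w$. Conditions (iv) and (v) supply a point from which this curve can be coned off without entering $C$. The cone leaves the shell, but Lemmas \ref{lem:rigid} and \ref{lem:collar} push it back in.

\begin{proposition}\label{prop:sound}
If a code adapted to $w$ lies below an oriented matroid, then $w$ is null-homotopic.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:translate}, there is a family of open polyhedra adapted to $w$. Let $M$ be the smallest open polyhedron containing $C\cup K$, and set $K'=K\cap R$ and $M'=M\cap R$. Condition (i) and Lemma \ref{lem:rigid}(i) give $M'\cap\cl C\subseteq K'$. Applying Lemma \ref{lem:collar} to $C\cap R\subseteq K'\subseteq M'$, we find that
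\begin{equation}\label{eq:shell}
K'\setminus C\longrightarrow M'\setminus C
\end{equation}
is a homotopy equivalence.

Using (iii), choose $X^j\in T_j\cap T_{j+1}\cap K'$, and join $X^{j-1}$ to $X^j$ by a path $\gamma_j$ in the polyhedron $T_j\cap K'$. Each $T_j$ is disjoint from $C$, so these paths form a closed curve $\gamma$ in $K'\setminus C$.

The connected set $M\cap W$ is covered by the open sets $R_+$ and $R_-$, and meets both by (v). It therefore contains some $Y\in R$, and $Y$ lies in every $T_j$ by (iv). Join $Y$ to each $X^j$ by a path in $T_j\cap T_{j+1}\cap M'$. The paths to $X^{j-1}$ and $X^j$, together with $\gamma_j$, form a closed curve in the contractible set $T_j\cap M'\subseteq M'\setminus C$. Hence $\gamma$ is null-homotopic in $M'\setminus C$, and by \eqref{eq:shell} also in $K'\setminus C$.

By (ii), the rule $\sigma(X)=\{v\mid X\notin K_v\}$ sends $K'\setminus C$ to nonempty faces of $\Delta$. It reverses order because the $K_v$ are open, so it induces a simplicial map to the barycentric subdivision of $\Delta$. This map sends $\gamma_j$ into the open star of $v_j$ in $\Delta$, and sends $X^j$ to the barycenter of a face containing $v_j$ and $v_{j+1}$. Slide that barycenter straight to the midpoint of $v_j$ and $v_{j+1}$, which keeps it in both open stars. Since open stars are contractible, the image of $\gamma$ is homotopic to $w$. Thus $w$ is null-homotopic.
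\end{proof}

For the converse, we turn a null-homotopy into a piecewise linear convex function.

\begin{proposition}\label{prop:complete}
If $w$ is null-homotopic, then some code adapted to $w$ is realized by interiors of polytopes in $\R^4$.
\end{proposition}
\begin{proof}
By relative simplicial approximation \cite{Zeeman}, there are a triangulated disk $D$ with boundary cycle $s_1,\dots,s_m$ and a simplicial map $\varphi:D\to\Delta$ with $\varphi(s_j)=v_j$. Cone the boundary of $D$ to a new vertex. By Steinitz's theorem \cite[Chapter 4]{Ziegler}, the resulting sphere is the boundary complex of a $3$-polytope. Apply a projective transformation that sends the new vertex, and no other point of the polytope, to infinity in the upward vertical direction. We obtain an unbounded polyhedron with vertices $(q_s,\eta_s)\in\R^2\times\R$ whose bounded faces form $D$.

For $p\in\R^2$, let $f_s(p)=\langle p,q_s\rangle-\eta_s$ and $f(p)=\max_sf_s(p)$. As $p$ varies, the sets $\{s\mid f_s(p)=f(p)\}$ are exactly the nonempty faces of $D$. If a set $\tau$ of vertices is not a face, then $f-\min_{s\in\tau}f_s$ is everywhere positive. It is a maximum of finitely many affine functions, so it attains its infimum. Hence there is an $\varepsilon>0$ such that
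\begin{equation}\label{eq:face}
\{s\mid f_s(p)>f(p)-\varepsilon\}\text{ is a face of $D$ for every }p\in\R^2.
\end{equation}

In $\R^4$, with coordinates $(p,z,z')$, define
\begin{align*}
K_v&=\{z>f_s(p)\text{ for all }s\in\varphi^{-1}(v)\},&K&=\{z'>f(p)\},\\
T_j&=\{z<f_{s_j}(p)\},&R_+&=\{z'>z\},\\
W&=\{z+z'<2f_{s_j}(p)\text{ for all }j\},&R_-&=\{z'<z+\varepsilon\}.
\end{align*}
Then $C=\{z>f(p)\}$ and $R=\{z<z'<z+\varepsilon\}$, which gives (i). On $K\cap R$ we have $z>f(p)-\varepsilon$. So $\{s\mid f_s(p)\ge z\}$ is a face of $D$ by \eqref{eq:face}, and applying $\varphi$ gives (ii).

The first part of (iii) is immediate. For the second, choose $p$ with $f_{s_j}(p)=f_{s_{j+1}}(p)=f(p)$, and take $z=f(p)-\varepsilon/3$ and $z'=f(p)+\varepsilon/3$. Condition (iv) holds because $R_+\cup R_-=\R^4$, and because $2z<z+z'$ on $R$. For (v), take one of $z,z'$ larger than $f(p)$ and the other sufficiently negative.

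Finally, intersect all the sets with an open cube large enough to preserve the finitely many required nonempty intersections. The resulting family is still adapted to $w$, and its code in $\R^4$ contains $\emptyset$.
\end{proof}

We can now assemble the proofs of the first theorem and its corollary.

\begin{proof}[Proof of Theorem \ref{thm:undecidable}]
Given $w$, we can list the finitely many codes adapted to $w$, since the number of neurons is known and each condition in Definition \ref{def:loop} can be read from the code. By Propositions \ref{prop:sound} and \ref{prop:complete}, $w$ is null-homotopic if and only if one of these codes belongs to $\mathfrak F$. An algorithm for membership in $\mathfrak F$ would therefore solve the word problem in $\pi_1(\Delta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:axioms}]
A given oriented matroid has finitely many open polyhedra, so we can check whether they realize a given code. By Proposition \ref{prop:translate}, the codes below oriented matroids are thus recursively enumerable. A list of conditions or forbidden minors as in the statement would make the remaining codes recursively enumerable too, contradicting Theorem \ref{thm:undecidable}. Likewise, a computable bound on $\mu(n)$ would reduce recognition to a finite search.
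\end{proof}

\section{Constructing the Code $\C_*$}\label{sec:convex}

We define $\C_*$ through a realization. There is no need to list its codewords, since we will use only a few relations among the sets.

\begin{definition}\label{def:star}
Let $\delta=10^{-3}$, and let $\Omega\subseteq\R^3$ be the box given by $|x|<1$, $|y|<1$, and $|z|<\delta$. The code $\C_*$ is the code of the following twenty subsets of $\Omega$. Five of them are curved:
\begin{gather*}
F=\{x^2<(1+\delta-y)z\},\qquad H=F\cap\{x^2<2\delta z\},\qquad U=\{32(x+y)^2<z\},\\
V_1=\{x^2<2z+\delta y\},\qquad V_2=\{x^2<\delta y\}.
\end{gather*}
The other fifteen are polyhedral:
\begin{gather*}
S=\{|y|<x/2+2z\},\qquad B=\{y>1-\delta\},\qquad W=\{2x+y>1/2\},\\
D_\pm=\{\pm z>0\},\qquad G_\pm=\{z\pm y>0\},\qquad O_\pm=\{\pm y>z\},\\
A_\pm=\{x\pm z>0\},\qquad A_0=\{x<0\},\\
A'_\pm=\{x+y\pm z>0\},\qquad A'_0=\{x+y<0\}.
\end{gather*}
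We abbreviate $G=G_+\cap G_-=\{|y|<z\}$.
\end{definition}

All of these sets are convex and open. For $F$, this is because $x^2/t$ is a convex function on $\{t>0\}$. The origin lies in none of them, so $\emptyset\in\C_*$.

Informally, $H\subseteq F$ are two troughs that rest on the plane $z=0$ along the $y$-axis, and they coincide inside $B$. Polyhedra in this position would also coincide near the origin, whereas these curved sets do not. Inside $S$, a third trough $U$ is squeezed between $H$ and $F$. In a polyhedral realization, Lemma \ref{lem:rigid} will force the closure of $U$ to contain a short piece of the positive $x$-axis. With the help of $V_1$ and $V_2$, a second use of that lemma will extend this piece into $W$, where it is forbidden. The remaining sets force the incidences needed to speak of the axes and the origin.

\begin{proposition}\label{prop:relations}
Every realization of $\C_*$ satisfies the following relations.
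\begin{itemize}
\item[(i)] $H\subseteq F\subseteq D_+$, $U\subseteq D_+\subseteq G_+\cup G_-$, and $F\cap B\subseteq H$.
\item[(ii)] $H\cap S\subseteq U$ and $U\cap S\subseteq F$.
\item[(iii)] $F\cap G\subseteq V_1$, $V_1\cap D_-\subseteq V_2$, and $V_2\cap G\subseteq H$.
\item[(iv)] The sets $H\cap U\cap S\cap G\cap A_+$, $V_1\cap D_-$, and $V_2\cap G$ are nonempty.
\item[(v)] $W\subseteq S\cup O_+\cup O_-$, $G\cap O_\pm=\emptyset$, $W\cap G\cap U=\emptyset$, and $A_+\cap G\subseteq S$.
\item[(vi)] $A_+\setminus A_-\subseteq H$, $A_-\setminus A_+\subseteq D_-$, and $A_0\cap A_+\cap A_-=\emptyset$. Each of $G_-$ and $B\cap W\cap G_+$ meets all three pairwise intersections of $A_0,A_+,A_-$.
\item[(vii)] $A'_+\setminus A'_-\subseteq U$, $A'_-\setminus A'_+\subseteq D_-$, and $A'_0\cap A'_+\cap A'_-=\emptyset$. The set $W\cap G_-$ meets all three pairwise intersections of $A'_0,A'_+,A'_-$.
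\end{itemize}
\end{proposition}
\begin{proof}
It suffices to check the realization in Definition \ref{def:star}. For (i), note that $1+\delta-y$ exceeds $\delta$ on $\Omega$ and is less than $2\delta$ on $B$.

For (ii), consider a point of $S$ with $z>0$. It satisfies $|x+y|\le\frac32|x|+2z$. If it lies in $H$, then
\[
(x+y)^2\le\tfrac92x^2+8z^2<17\delta z<z/32,
\]
so it lies in $U$. The point also satisfies $|x|<2|x+y|+4z$. Indeed, $x+y>x/2-2z$ handles the case $x\ge0$, and $x>-4z$ handles the case $x<0$. If the point lies in $U$, we get
\[
x^2\le8(x+y)^2+32z^2<(\tfrac14+32\delta)z<z/3.
\]
Since $y<\frac12+2\delta$ on $S$, it then lies in $F$.

For (iii), on $F\cap G$ we have $x^2<(1+2\delta)z<2z+\delta y$. On $V_1\cap D_-$ we have $x^2<\delta y$, and on $V_2\cap G$ we have $x^2<\delta z$. The three sets in (iv) contain $(0,0,\delta/2)$, $(0,1/2,-\delta/8)$, and $(0,\delta/4,\delta/2)$, respectively.

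For (v), a point of $W$ outside $O_+\cup O_-$ has $|y|\le z<\delta$. So it has $x>0$ and $x+y>1/5$, which places it in $S$ and outside $U$. Clearly $G$ avoids $O_\pm$. On $A_+\cap G$ we have $x/2+2z>3z/2>|y|$.

For (vi), on $A_+\setminus A_-$ we have $z>0$ and $|x|\le z$, so that $x^2<\delta z$. On $A_-\setminus A_+$ we have $z<0$, and on $A_+\cap A_-$ we have $x>0$. Every open subset of $\Omega$ that meets the line $x=z=0$ meets the three pairwise intersections. The two named sets contain $(0,-1/2,0)$ and $(0,1-\delta/2,0)$, respectively. The proof of (vii) is the same with $x+y$ in place of $x$, using $32z^2<z$ for $0<z<\delta$ and the point $(3/4,-3/4,0)\in W\cap G_-$.
\end{proof}

For the rest of the section, suppose that open polyhedra in some oriented matroid realize $\C_*$ in $\Cov$. We give them the same names as in Definition \ref{def:star}, and Roman numerals refer to Proposition \ref{prop:relations}. Let $M$ be the smallest open polyhedron containing $U\cup F$, and define
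\[
\ell=\cl G\cap\cl D_-.
\]
The polyhedron $\ell$ plays the role of the $x$-axis. We first locate covectors $o$ and $c$ that play the roles of the origin and of a distant point on this axis.

\begin{proposition}\label{prop:points}
There are covectors $o,c\in\ell\cap\cl M$ such that
\begin{itemize}
\item[(a)] $c\in S$ and $c\notin\cl U$,
\item[(b)] $o\in\cl H\cap\cl S$, and
\item[(c)] $F\cap\st(o)\subseteq H$.
\end{itemize}
\end{proposition}
\begin{proof}
Applying Lemma \ref{lem:touch} to (vi) and (vii), we obtain covectors
\begin{align*}
a&\in W\cap G_-\cap\cl U\cap\cl D_-,\\
b&\in B\cap W\cap G_+\cap\cl H\cap\cl A_+\cap\cl D_-,\\
b'&\in G_-\cap\cl H\cap\cl A_+\cap\cl D_-.
\end{align*}
All three lie in $\cl M\cap\cl D_+\cap\cl D_-$, and hence so do the segments $[a,b]$ and $[b',b]$. By (i), the segment $[a,b]$ is covered by $\cl G_+$ and $\cl G_-$. It contains $a\circ b\in G_-$ and $b\circ a\in G_+$. Being connected, it meets $\cl G_+\cap\cl G_-=\cl G$. So we may choose $c\in[a,b]\cap\ell$, and in the same way $o\in[b',b]\cap\ell$.

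We have $c\in W\cap\cl G$. The open sets $O_\pm$ avoid $\cl G$, so $c\in S$ by (v). By (iv) we have $\cl U\cap\cl G=\cl(U\cap G)$, and this set avoids $W$ by (v). This proves (a).

Since $b$ and $b'$ lie in $\cl H\cap\cl A_+$, so does $o$. By (iv) and (v),
\[
o\in\cl A_+\cap\cl G=\cl(A_+\cap G)\subseteq\cl S,
\]
which proves (b).

For (c), let $X\in F\cap\st(o)$, and let $h$ be a constraint of $H$. Both $b_h$ and $b'_h$ are nonnegative, so $o_h=(b'\circ b)_h\ge0$. If $o_h>0$, then $X_h>0$. Otherwise $b_h=0$. Since $b\in B\cap\cl F$, we have $b\circ X\in F\cap B\subseteq H$, and so $X_h=(b\circ X)_h>0$. Thus $X\in H$.
\end{proof}

Property (c) is the one that fails for the curved sets of Definition \ref{def:star}. It leads to a contradiction in two steps.

\begin{proposition}\label{prop:contradiction}
The covector $c$ lies in $\cl U$.
\end{proposition}
\begin{proof}
By (ii), Lemma \ref{lem:rigid} applies with $P=U$, $Q=F$, and $R=S$. We first use it with
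\[
T=\st(o)\cap S\cap\cl M.
\]
Choose $X\in H\cap S$. By (b) we have $o\circ X\in H\cap S\subseteq U$, so $T$ meets $\cl U$. Since $\st(o)\cap S$ is open, (c) and (ii) give
\[
T\cap\cl F\subseteq\cl\big(\st(o)\cap S\cap F\big)\subseteq\cl(H\cap S)\subseteq\cl U.
\]
Therefore $T\subseteq\cl U$. Now $o\in\cl S$ and $c\in S$, so $o\circ c\in S$. Also $o\circ c\in\ell\cap\cl M$, because polyhedra are closed under composition. Hence $o\circ c\in T$, and so $o\circ c\in\cl U$.

We next use the lemma with
\[
T'=\ell\cap S\cap\cl M,
\]
which meets $\cl U$ at $o\circ c$. Let $X\in T'\cap\cl F$. Since $X$ lies in both $\cl G$ and $\cl D_-$, relations (iii) and (iv) and Lemma \ref{lem:basic}(ii) give, in turn,
\begin{align*}
X&\in\cl(F\cap G)\subseteq\cl V_1,\\
X&\in\cl(V_1\cap D_-)\subseteq\cl V_2,\\
X&\in\cl(V_2\cap G)\subseteq\cl H.
\end{align*}
Thus $X\in S\cap\cl H\subseteq\cl U$. Lemma \ref{lem:rigid}(ii) now shows that $T'\subseteq\cl U$, and $c$ belongs to $T'$.
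\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Definition \ref{def:star} realizes $\C_*$ by convex open sets in $\R^3$. If $\C_*$ lay below an oriented matroid, Proposition \ref{prop:translate} would realize it by open polyhedra. Propositions \ref{prop:points}(a) and \ref{prop:contradiction} would then contradict each other.
\end{proof}

\section{Conclusion}

We have shown that the codes below oriented matroids admit no effective axiomatization, and that they do not include all convex codes. Since \cite{KLR} constructs non-convex codes below non-representable oriented matroids, neither class contains the other. Both contain the polytope convex codes, and it is natural to ask whether they share anything else.

\begin{question}
If a convex code lies below an oriented matroid, must it lie below a representable one?
\end{question}

The dimension in Theorem \ref{thm:convex} is optimal by \cite{BJ}, but we do not know whether the rank in Theorem \ref{thm:undecidable} is. Our construction uses three dimensions to hold a null-homotopy on the boundary of a convex set, and a fourth to separate $K$ from $C$.

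\begin{question}
Is it decidable whether a code lies below an oriented matroid of rank at most $4$?
\end{question}

Finally, our proof of Theorem \ref{thm:convex} relies on disjoint sets that are forced to share boundary points. This cannot happen in a \emph{non-degenerate} realization, one whose code is unchanged when all sets are replaced by their closures \cite{CGIK,rigid}.

\begin{question}
Does every code with a non-degenerate convex realization lie below an oriented matroid?
\end{question}

\end{document}
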